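# Generalised correlations in heterogeneous Lotka–Volterra communities: Alternative stable states and oscillatory instability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Random interaction coefficients that share a single row or column index can be correlated without singling out any species. Mean-field theory predicts that, in the generalised Lotka–Volterra equations, correlations between transpose rows and columns affect neither survival nor linear stability. That prediction assumes equal growth rates and carrying capacities. We show that it is then exact for any number of species and in every dynamical phase. We next allow both traits to be random. Below an explicit bound on the interaction variance, we rigorously determine the equilibria and their unstable eigenvalues in the many-species limit. The prediction fails for every non-degenerate distribution of either trait. With continuously distributed carrying capacities, positive transpose correlations produce alternative stable states. With distributed growth rates, negative transpose correlations produce a Hopf bifurcation inside the region previously identified as stable. At weak disorder we obtain the sharp boundary of the region that is stable for all growth-rate distributions.

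## I. Introduction

Since the work of May [1], random interactions have served as a null model for large ecosystems. For the generalised Lotka–Volterra equations (gLVEs), dynamic mean-field theory (DMFT) predicts a phase with one stable equilibrium. This phase ends either in a linear instability involving many modes or in unbounded growth [2–4].

Extinctions induce correlations between interaction coefficients that share one index [3,5], and such correlations move the outlier eigenvalues of a random matrix [6]. Castedo, Holmes, Baron and Galla [7] included them in the gLVEs from the outset. They set all growth rates and carrying capacities to one and found by DMFT that:

- in-row correlations lower the fraction of survivors and delay the linear instability;
- in-column correlations have no effect;
- transpose row-column correlations change only the mean abundance and the point where it diverges, with negative values being stabilising.

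Several other results bear on this problem. For Gaussian interactions without single-index correlations, the mean-field abundance distribution has been proved when the symmetric part of the interaction matrix is small enough to ensure global stability [8,9]. Giral Martínez, De Monte and Barbier [10] used DMFT to study low-rank structure combined with disorder, and found that a spread of time scales damps oscillations between groups of species. In unstructured ensembles, random time scales were found to be essentially irrelevant for stability [11]. Analogous correlations are studied in neural networks [12].

Here we strengthen the result of Ref. [7] in three ways. We remove the thermodynamic limit, Gaussianity and the fixed-point ansatz from its conclusion that column and transpose correlations leave composition and linear stability unchanged. We solve the model rigorously with random growth rates and carrying capacities. Finally, we prove that any such heterogeneity allows transitions that are absent from the known phase diagram.

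Section II defines the model, and Sec. III gives its solution. Section IV states the consequences for stability, which are interpreted in Sec. V. We conclude in Sec. VI. The longer proofs are in the appendices.

## II. Model definitions

### A. Dynamics

The abundances of $N$ species follow

$$
\dot x_i=\rho_i x_i\Big(K_i-x_i+\sum_j\alpha_{ij}x_j\Big). \tag{1}
$$

The growth rates $\rho_i$ and the carrying capacities $K_i$ are two i.i.d. sequences, independent of each other and of $\alpha$. Both take values in compact subsets of $(0,\infty)$.

We write $\langle f\rangle=N^{-1}\sum_if_i$ and $\|f\|^2=\langle|f|^2\rangle$, and multiply vectors componentwise. For the random variables describing the limit $N\to\infty$, the same brackets denote expectations. We use the variables

$$
M=\langle x\rangle,\qquad n=1/M,\qquad y=x/M .
$$

An *equilibrium* is a non-zero fixed point at which no absent species has a positive growth rate. It is *stable* if all eigenvalues of its Jacobian have negative real part, and *unstable* if one has positive real part.

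### B. Interaction matrix

Following Refs. [6,7], we take

$$
\alpha_{ij}=\frac{\mu+A_i+B_j}{N}+W_{ij},\qquad
\operatorname{Cov}(A_i,B_i)=\sigma^2\begin{pmatrix}r&\gamma\\ \gamma&c\end{pmatrix}. \tag{2}
$$

The pairs $(A_i,B_i)$ are independent centred Gaussians with the covariance matrix shown, where $\sigma>0$, $r>0$ and $rc\ge\gamma^2$. The matrix $W$ is an independent Gaussian elliptic matrix. Its off-diagonal entries have variance $\sigma^2/N$ and $\operatorname{corr}(W_{ij},W_{ji})=\Gamma$, and its diagonal entries have variance $(1+\Gamma)\sigma^2/N$.

To leading order, the in-row, in-column and transpose row-column correlations are $r/N$, $c/N$ and $\gamma/N$. We abbreviate $g=\gamma\sigma^2$. When $\gamma$ is varied, $c$ may take any admissible value.

Except in Theorem 1, we assume

$$
\sigma\sqrt{2(1+\Gamma)}<1,\qquad \sigma<1 . \tag{3}
$$

The first inequality is the one used in Ref. [9]. It implies the second when $\Gamma\ge-1/2$. No smallness is required of $\mu,r,c$ or $\gamma$.

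Choose $0<\delta<1-\sigma\sqrt{2(1+\Gamma)}$. The standard spectral edges of Gaussian matrices give, with probability tending to one as $N\to\infty$ (w.h.p.),

$$
\|W\|\le3,\qquad \operatorname{Re}\langle\bar f(1-W)f\rangle\ge\delta\|f\|^2\quad\text{for all }f . \tag{4}
$$

## III. Exact reduction and mean-field theory

### A. Identical species

**Theorem 1.** *Let $\rho_i=1$ and $K_i=K>0$. For any $N$ and any real $W$, $A$, $B$, the curve traced by the relative abundances $y$ is independent of $\mu$ and $B$. So is the stability of an equilibrium with given $y$, whenever that equilibrium exists.*

*Proof.* We use the classical passage to replicator dynamics [13]. Put $d\tau=M\,dt$ and $f=A+(W-1)y$. Equation (1) becomes

$$
\frac{dy_i}{d\tau}=y_i\big(f_i-\langle yf\rangle\big),\qquad
\frac{dM}{d\tau}=K+M\big(\mu+\langle By\rangle+\langle yf\rangle\big). \tag{5}
$$

The first equation is closed and contains neither $\mu$ nor $B$. The second is linear in $M$ and has a positive solution for all $\tau\ge0$. At an equilibrium the Jacobian of Eq. (5) is block triangular, and the eigenvalue belonging to $M$ is $-K/M<0$. ∎

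The law of $(W,A)$ does not involve $\gamma$ or $c$. These parameters therefore cannot affect the composition of the community as a function of $\tau$, even in a chaotic or multistable regime.

### B. Fixed point analysis

We now allow general $\rho$ and $K$. For each $n\ge0$, let $\xi$ be a centred Gaussian of variance $v=\sigma^2(r+q)$, independent of $(\rho,K)$, and set

$$
h=nK+m+\xi,\qquad y=\frac{\max(h,0)}{u}. \tag{6}
$$

The numbers $m$, $q$ and $u$ are fixed by

$$
\langle y\rangle=1,\qquad \langle y^2\rangle=q,\qquad u=1-\Gamma\sigma^2\chi, \tag{7}
$$

where $\chi=\phi/u$ and $\phi=\Pr(h>0)$. Appendix B shows that there is exactly one solution with

$$
u\ge u_0\equiv\min\Big\{1,\tfrac12\big(1+\sqrt{1-4\Gamma\sigma^2}\big)\Big\}.
$$

This solution does not depend on $\mu$, $\gamma$, $c$ or the law of $\rho$. Equilibria correspond to the roots of one scalar equation,

$$
\mu=F(n)\equiv m(n)-g\chi(n). \tag{8}
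$$

For $K=1$, the quantity $\chi$ is constant and $m(n)=m(0)-n$. We then recover the fixed point of Ref. [7], with

$$
1/M=\mu_c-\mu,\qquad \mu_c=m(0)-g\chi(0). \tag{9}
$$

The linear instability found in Ref. [7] occurs at $\phi\sigma^2(1+\Gamma)^2=1$, which lies outside the range (3). Within this range, the stable region of Ref. [7] is the whole half-plane $\mu<\mu_c(\gamma)$.

### C. Stability analysis

For $\operatorname{Re}s\ge0$, define the single-species response

$$
G=\frac{\mathbf 1_{\{y>0\}}}{s/(\rho y)+u_s},\qquad u_s=1-\Gamma\sigma^2\langle G\rangle ,\qquad \operatorname{Re}u_s\ge u_0. \tag{10}
$$

For a function $\Phi(\rho,K,\xi)$, let $[\Phi]_k=\partial_t^k\langle\Phi(\rho,K,\xi+t)\rangle|_{t=0}$, with all order parameters held fixed. Put $G_k=[G]_k$, $H_k=[Gy]_k$ and $Q=\langle Gy^2\rangle$. The characteristic function of the community is

$$
D(s)=\frac{\det\begin{pmatrix}
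1&-\mu-gG_0&0&-g\\
-G_0&1-\sigma^2rG_1&-\sigma^2G_1&-\Gamma\sigma^2H_0\\
-H_0&-\sigma^2rH_1&1-\sigma^2H_1&-\Gamma\sigma^2Q\\
-G_1&-\sigma^2rG_2&-\sigma^2G_2&1-\Gamma\sigma^2H_1
\end{pmatrix}}
{(1-\sigma^2H_1)(1-\Gamma\sigma^2H_1)-\Gamma\sigma^4QG_2}. \tag{11}
$$

The columns correspond to perturbations of the uniform field, the mean abundance, the second moment and the susceptibility. The outlier condition of Ref. [10], for group-symmetric communities with $\Gamma=0$, involves only $G_0$. A coupling between mean and variance also appears in low-rank neural networks [14].

**Theorem 2.** *The function $F$ is continuously differentiable. W.h.p. no equilibrium has $1/M$ in a given compact set on which $F\ne\mu$. Suppose that $n>0$, $F(n)=\mu$ and $F'(n)\neq0$. Then:*

1. *W.h.p. exactly one equilibrium has $1/M$ in a small neighbourhood of $n$. Its mean abundance, surviving fraction and distribution of relative abundances converge in probability to $1/n$, $\phi$ and the law of $y$.*
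2. *This equilibrium is stable w.h.p. if $D$ has no zero with $\operatorname{Re}s\ge0$. It is unstable w.h.p. if $D$ has a zero with $\operatorname{Re}s>0$.*
3. *If $D$ has no zero on the imaginary axis, the unstable eigenvalues converge, with multiplicity, to the zeros of $D$ divided by $n$.*
4. *$D(\infty)=1$, and $D(0)$ has the sign of $-F'(n)$.*

The proof is in Appendices A–C. It includes a proof of the fixed-point equations of Ref. [7] in the range (3).

## IV. Implications for stability

Our main conclusion is that the homogeneous case is the only one in which single-index correlations cannot destabilise an equilibrium.

**Theorem 3.** *Fix $\sigma$, $\Gamma$ and $r$. If $\rho$ and $K$ are both constant, then for any $\mu,\gamma,c$ every equilibrium is stable w.h.p. If either is not constant, there are $\mu,\gamma,c$ for which an unstable equilibrium exists w.h.p.*

The two traits lead to different transitions, which we now describe. Proofs are in Appendices D and E.

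### A. Heterogeneous carrying capacities

**Theorem 4.** *Let $\rho=1$, and let $K$ have a distribution without atoms. For every sufficiently small $\varepsilon>0$, the following hold for all sufficiently large $\gamma$.*

1. *We have $\mu_c<-\varepsilon g$. For every $\mu\le-\varepsilon g$, there is w.h.p. a stable equilibrium with surviving fraction below $\varepsilon$.*
2. *For $\mu$ in an open interval with right endpoint $\mu_c$, there is w.h.p. a second stable equilibrium, with surviving fraction above $\phi(0)-\varepsilon$.*

The same interaction matrix thus supports two macroscopically different communities. Stable equilibria also persist far beyond the divergence line (9).

### B. Heterogeneous growth rates

Growth rates do not alter the equilibria. For $K=1$ and $\mu<\mu_c$, the only equilibrium is therefore the one found in Ref. [7].

**Theorem 5.** *Let $K=1$, and let $\rho$ be non-constant. Fix $n>0$ and set $\mu=\mu_c(\gamma)-n$. For all sufficiently negative $\gamma$, the following hold w.h.p.*

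1. *The unique equilibrium is unstable, and almost no initial condition converges to a fixed point.*
2. *A path of interaction matrices of the form (2), inside the region $\mu<\mu_c$, joins this equilibrium to a stable one. No eigenvalue vanishes on the path, and periodic orbits bifurcate from the equilibrium at some point of it.*

The same community is stable when $\rho=1$. The insensitivity to random time scales found in Ref. [11] therefore does not extend to generalised correlations.

### C. Sharp boundary at weak disorder

For $K=1$ and $\sigma\to0$ at fixed $g$, Eq. (9) becomes $\mu_c=1-g$.

**Theorem 6.** *Let $K=1$, and fix $r$, $\Gamma$, $g<0$ and $\mu<1-g$.*

1. *If $g\ge-1$ or $\mu<2\sqrt{-g}$, then for every law of $\rho$ the equilibrium is stable w.h.p. for all sufficiently small $\sigma$.*
2. *If $g<-1$ and $\mu>2\sqrt{-g}$, there is a two-point law of $\rho$ for which it is unstable w.h.p. for all sufficiently small $\sigma$.*

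For $\gamma\sigma^2<-1$, the boundary of the region that is stable for all growth-rate distributions is therefore the parabola

$$
\mu=2\sigma\sqrt{-\gamma}. \tag{12}
$$

It leaves the straight line $\mu=1-\gamma\sigma^2$ tangentially at $\gamma\sigma^2=-1$.

## V. Discussion of the effects of heterogeneity

Column effects enter Eq. (1) only through $\langle Bx\rangle$, a field felt equally by all species. Abundances respond to $A_i$, which is correlated with $B_i$, so this field equals $g\chi M$ at equilibrium. Identical species absorb a uniform field by rescaling their abundances. Heterogeneous species respond by changing their relative abundances, and this closes a feedback loop.

### A. Carrying capacities

At high biomass, interactions decide which species are common. For $\gamma>0$, the species that benefit most from the community also tend to support it most, which keeps the biomass high. At low biomass, the carrying capacities decide instead. The susceptibility $\chi$ is then small and the support is lost. Each state can sustain itself.

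### B. Growth rates

A positive mean interaction $\mu$ acts on the biomass in one step. The restraint from $\gamma<0$ takes two, since species must first respond through $A$ and then act through $B$. On a time scale where only a fraction $t$ of the species responds, the two feedbacks have strengths $\mu t$ and $|g|t^2$. Stability requires $1-\mu t+|g|t^2>0$. The divergence line tests this condition only at $t=1$, whereas Eq. (12) results from imposing it for all $t\in[0,1]$.

## VI. Conclusions

For identical species, column and transpose correlations have no effect on composition or linear stability, at any system size and in any phase. This property is lost with any variation in growth rates or carrying capacities. A statistically unstructured community can then show bistability or a Hopf bifurcation at arbitrarily small $\sigma$. Equations (8) and (11) locate these transitions.

Theorems 2–6 are proved only in the range (3). We expect Eq. (11) to remain valid up to $\phi\sigma^2(1+\Gamma)^2=1$, but have not shown this. We have also not determined whether the periodic orbits of Theorem 5 are attracting.

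## Appendix A: The limit of the elliptic matrix

We use Bolthausen's conditioning method [15], which was extended to elliptic matrices in Ref. [9]. We express the outcome in a form modelled on the Fock-space representation of free probability [16].

Let $\omega=(\rho,K,A,B,\zeta_1,\zeta_2,\dots)$, where the $\zeta_j$ are additional independent standard Gaussians. Let $\mathcal H$ be the space of square-integrable functions of $\omega$.

Choose a real orthonormal basis $(e_j)$ such that $e_j$ depends only on $\rho,K,A,B,\zeta_1,\dots,\zeta_{j-1}$. To obtain one, take bases of the successive orthogonal increments of these nested subspaces and enumerate them diagonally. Define an isometry $I$ by $Ie_j=\zeta_j$, and put

$$
\mathcal W=\sigma(I+\Gamma I^*).
$$

The variables $If$ are centred, jointly Gaussian and independent of $(\rho,K,A,B)$. Since $\sigma(1+\Gamma)\le\sigma\sqrt{2(1+\Gamma)}$, the operator $\mathcal W$ satisfies Eq. (4).

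**Lemma.** *The model can be coupled to independent copies $\omega_1,\dots,\omega_N$ of $\omega$, whose first four entries are $(\rho_i,K_i,A_i,B_i)$, with the following property. For each $f\in\mathcal H$, the vector $f^N=(f(\omega_i))_i$ satisfies $\|Wf^N-(\mathcal Wf)^N\|\to0$ in probability.*

*Proof.* Suppose that the vectors $\zeta_1^N,\dots,\zeta_{j-1}^N$ have been constructed. Then $e_1^N,\dots,e_j^N$ are known. Orthonormalise them to $\hat e_1,\dots,\hat e_j$ and reveal $W\hat e_j$. If they are linearly dependent, stop and draw the remaining $\zeta$'s independently.

The law of $W$ is invariant under orthogonal conjugation. In an orthonormal basis beginning with $\hat e_1,\dots,\hat e_j$, only the first $j-1$ columns have been revealed so far. Conditionally on them, column $j$ has the following structure:

- the entries with $l>j$ are independent centred Gaussians of variance $\sigma^2/N$;
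- the diagonal entry is $O(N^{-1/2})$;
- for $l<j$, the entry $(l,j)$ is $\Gamma$ times the entry $(j,l)$, plus a Gaussian of order $N^{-1/2}$.

Complete the first group with $j$ auxiliary Gaussians to obtain $\sigma\zeta_j^N$, where $\zeta_j^N$ is a standard Gaussian vector independent of the past. Then

$$
W\hat e_j=\sigma\zeta_j^N+\Gamma\sigma\sum_{l<j}\langle\hat e_j\zeta_l^N\rangle\hat e_l+o(1).
$$

The $\omega_i$ so constructed are i.i.d. The law of large numbers gives $\|\hat e_j-e_j^N\|\to0$ and $\langle\hat e_j\zeta_l^N\rangle\to\langle e_j\zeta_l\rangle$. Since $I^*e_j=\sum_{l<j}\langle e_j\zeta_l\rangle e_l$, the claim holds for $f=e_j$. It extends to $\mathcal H$ by linearity, the law of large numbers and the bounds on $\|W\|$ and $\|\mathcal W\|$. ∎

## Appendix B: Fixed points

### 1. Finite systems

For $n\ge0$, consider the problem of finding $y$ and $m$ such that

$$
y\ge0,\quad\langle y\rangle=1,\quad \nu\equiv nK+m+A+(W-1)y\le0,\quad y\nu=0. \tag{B1}
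$$

By Eq. (4), this is a strongly monotone variational inequality, so it has a unique solution $(y_N,m_N)$. Comparing two solutions shows that changing $nK+A$ by a vector $\epsilon$ changes $y$ by at most $\|\epsilon\|/\delta$. Moreover,

$$
m=\langle y(1-W)y\rangle-n\langle Ky\rangle-\langle Ay\rangle. \tag{B2}
$$

The same statements hold in $\mathcal H$, with $\mathcal W$ in place of $W$.

The equilibria of Eq. (1) are exactly the vectors $y_N(n)/n$ for which $n>0$ and

$$
\mu=F_N(n)\equiv m_N-\langle By_N\rangle .
$$

The function $F_N$ is continuous, and it is affine on each of the finitely many intervals where the support of $y_N$ is constant.

### 2. Solution in $\mathcal H$

First note that $\sigma<u_0$. For $\Gamma\le0$ this is part of Eq. (3). For $\Gamma>0$ it holds because $u^2-u+\Gamma\sigma^2$ is negative at $u=\sigma$.

Let $\Pi$ be the projection onto $\{y\ge0,\langle y\rangle=1\}$. It adds a constant and takes the positive part. For $u\ge u_0$, the map

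$$
y\mapsto\Pi\big[(nK+A+\sigma Iy)/u\big]
$$

is a contraction. Its fixed point has the form (6), with $\xi=A+\sigma Iy$, and $\phi$ depends continuously on $u$. By the intermediate value theorem, there is a $u\ge u_0$ with $u=\frac12(1+\sqrt{1-4\Gamma\sigma^2\phi})$. This solves Eq. (7).

Gaussian integration by parts gives

$$
I^*y=\sigma\chi y,\qquad\langle By\rangle=g\chi .
$$

Hence $\mathcal Wy=\sigma Iy+(1-u)y$ and $\nu=h-uy=\min(h,0)$. Thus $y$ solves Eq. (B1) in $\mathcal H$.

Conversely, take any solution $(m,q,u)$ of Eq. (7) with $u\ge u_0$. The contraction $y\mapsto\max(nK+m+A+\sigma Iy,0)/u$ has a fixed point in $\mathcal H$. Its second moment solves the same scalar equation as $q$. The right-hand side of that equation has slope at most $\sigma^2/u^2<1$, so the second moment equals $q$. The fixed point therefore solves Eq. (B1), and uniqueness of $(m,q,u)$ follows.

### 3. Convergence

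By the lemma, $y^N/\langle y^N\rangle$ solves the finite problem (B1) with a field perturbed by $o(1)$. Hence

$$
\|y_N-y^N\|\to0,\qquad \|\nu_N-\nu^N\|\to0,\qquad F_N\to F
$$

in probability. The convergence is locally uniform in $n$, because the solutions are locally Lipschitz in $n$ with constants independent of $N$.

A species survives precisely when $y+\nu>0$, and the limit of $y+\nu$ has no atom at zero. The supports of $y_N$ and $y^N$ therefore differ in only $o(N)$ species.

## Appendix C: The characteristic function

### 1. Exact identities

The identities in this subsection hold both at finite $N$ and in $\mathcal H$. Let $S=\{y>0\}$. For $\operatorname{Re}s\ge0$, define $z=Rf$ by

$$
\big(s/(\rho y)+1-W\big)z=f\ \text{ on }S,\qquad z=0\ \text{ off }S. \tag{C1}
$$

A solution exists because $z\mapsto\mathbf 1_S[z+\epsilon(f-z+Wz)]/[1+\epsilon s/(\rho y)]$ is a contraction for small $\epsilon>0$. Equation (4) gives

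$$
\operatorname{Re}\langle\bar zf\rangle\ge\delta\|z\|^2. \tag{C2}
$$

In particular $\|R\|\le1/\delta$, and $\operatorname{Re}\langle R1\rangle>0$ for finite $s$.

The Jacobian restricted to the survivors is $M\operatorname{diag}(\rho y)(\alpha-1)$, and $\alpha-W$ has rank at most two. Put $b=\mu+B$. By the matrix determinant lemma, the eigenvalues in the closed right half-plane are $M$ times the zeros of

$$
D_N(s)=(1-\langle bR1\rangle)(1-\langle RA\rangle)-\langle bRA\rangle\langle R1\rangle. \tag{C3}
$$

We write $D$ for the same expression in $\mathcal H$, and identify it with Eq. (11) below.

The remaining eigenvalues are $M\rho_i\nu_i\le0$ for $i\notin S$. When $D_N(0)\ne0$, they are almost surely non-zero. Indeed, for each fixed $S$ the surviving abundances do not involve $A_i$, whereas the growth rate of species $i$ contains the independent Gaussian term $A_iM$.

Suppose now that $\rho=1$ or $s=0$. Equation (B1) gives $RA=y-(s+m)R1-nRK$. At an equilibrium $\langle by\rangle=m$, so Eq. (C3) becomes

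$$
D=\langle R1\rangle\big[s+n\kappa+n\langle BZ\rangle\big],\qquad
\kappa=\frac{\langle RK\rangle}{\langle R1\rangle},\quad Z=R(K-\kappa). \tag{C4}
$$

Here $\langle Z\rangle=0$. Multiplying the equation for $Z$ by $y$ and averaging gives

$$
\kappa=\langle Ky\rangle-\langle y(1-W)Z\rangle . \tag{C5}
$$

Finally, differentiating Eq. (B1) at fixed support gives $m_N'=-\kappa$ and $y_N'=Z$, both evaluated at $s=0$. Therefore

$$
F_N'=-\big(\kappa+\langle BZ\rangle\big)\big|_{s=0}. \tag{C6}
$$

### 2. Uniform convergence

Equation (C1) can be written $z=P(f+Wz)$, where $P=\mathbf 1_S\,\rho y/(s+\rho y)$ and $|P|\le1$. Let $z=Rf$ in $\mathcal H$, and let $P_N$ and $R_N$ refer to the finite system.

By Appendix B, $P_N-P^N$ tends to zero except on a vanishing fraction of species. The lemma and the integrability of $|f+\mathcal Wz|^2$ then give

$$
z^N=P_N(f^N+Wz^N)+\epsilon,\qquad\|\epsilon\|\to0 .
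$$

The operator $(1-P_NW)^{-1}=1+R_NW$ has norm at most $1+3/\delta$. Hence $\|R_Nf^N-z^N\|\to0$.

The same estimate makes $\|R_N(n',s')f^N-z^N\|$ uniformly small for $(n',s')$ near $(n,s)$. This includes $s=\infty$, where $P=0$. It also includes $s=0$, because few species have $y+\nu$ close to zero. By compactness, the averages in Eq. (C3) converge uniformly for bounded $n$ and $\operatorname{Re}s\ge0$. Their limits are continuous, including at $s=\infty$.

Likewise, the right-hand side of Eq. (C6) converges locally uniformly to a continuous function, which must be $F'$. Together with Appendix B, this proves the opening statements and part 1 of Theorem 2. Parts 2 and 3 follow from the uniform convergence $D_N\to D$ and Rouché's theorem. Equations (C4) and (C6) give $D(0)=-n\langle R1\rangle F'(n)$, which proves part 4.

### 3. Evaluation

The map $u_s\mapsto1-\Gamma\sigma^2\langle G\rangle$ preserves the half-plane $\operatorname{Re}u_s\ge u_0$. For $\Gamma\ge0$ this follows from $|G|\le1/u_0$, and for $\Gamma<0$ from $\operatorname{Re}G\ge0$. The map contracts by the factor $|\Gamma|\sigma^2/u_0^2<1$, so Eq. (10) has a unique solution.

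Take $f=\theta(K)+aA$. For $\psi\in\mathbb C$, let $z$ be the fixed point of the contraction

$$
z=G\,(\theta+\xi'+\Gamma\sigma^2\psi y),\qquad \xi'=aA+\sigma Iz .
$$

Put $p=\langle yz\rangle$ and $\Omega=\langle\xi\xi'\rangle=\sigma^2(ra+p)$. For any $X$ in the closed linear span of $A$, $B$ and the $\zeta_j$, Gaussian integration by parts gives

$$
\begin{aligned}
\langle z\rangle&=[G\theta]_0+G_1\Omega+\Gamma\sigma^2H_0\psi,\\
p&=[Gy\theta]_0+H_1\Omega+\Gamma\sigma^2Q\psi,\\
\langle Xz\rangle&=G_0\langle X\xi'\rangle+\hat\psi\langle X\xi\rangle,\\
\hat\psi&\equiv[G\theta]_1+G_2\Omega+\Gamma\sigma^2H_1\psi .
\end{aligned} \tag{C7}
$$

The third line implies $I^*z=\sigma(G_0z+\hat\psi y)$. Substituting this in Eq. (C1) shows that $z=Rf$ whenever $\hat\psi=\psi$.

The second and fourth lines, with $\hat\psi=\psi$, form a linear system for $(p,\psi)$. Its determinant is the denominator of Eq. (11). Since

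$$
\sigma^2|H_1|=\sigma^2|\langle\xi Gy\rangle|/v\le\sigma/u_0<1,
$$

the second line determines $p$ from $\psi$. Every solution of the system therefore has $p=\langle yz\rangle$ and yields $z=Rf$. For $f=0$ this forces $z=0$, hence $p=0$ and $\Gamma\psi=0$, and then $\psi=0$ by the fourth line. The system is thus non-singular.

Taking $X=B$ and $X=Iy$ gives

$$
\langle Bz\rangle=g(aG_0+\psi),\qquad\langle(Iy)z\rangle=\sigma(G_0p+q\psi). \tag{C8}
$$

For constant $\theta$, a row operation identifies Eq. (C3) with the determinant of the map

$$
(\theta,a)\mapsto\big(\theta-\mu a-\langle Bz\rangle,\ a-\langle z\rangle\big).
$$

By Eqs. (C7) and (C8), this map is the Schur complement obtained by eliminating $(p,\psi)$ from the matrix in Eq. (11). This completes the proof of Theorem 2. ∎

## Appendix D: Heterogeneous carrying capacities

### 1. Proof of Theorem 3

If both traits are constant, rescale time so that $\rho=1$. Then $Z=0$ and $D_N=\langle R1\rangle(s+nK)$, which has no zero with $\operatorname{Re}s\ge0$. If only $K$ is constant, rescale abundances so that $K=1$ and apply Theorem 5.

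Now let $\operatorname{Var}K>0$. We show that $\chi(n)$ is not constant. Define

$$
w_\ell(\Delta)=\int_{-\infty}^\Delta(\Delta-t)^\ell\,\frac{e^{-t^2/2}}{\sqrt{2\pi}}\,dt,\qquad
v'=v+n^2\operatorname{Var}K,\qquad \Delta=\frac{m+n\langle K\rangle}{\sqrt{v'}}.
$$

Averages over $\xi$ are smooth functions of the shift $nK$. Replacing $K$ by a Gaussian with the same first two moments therefore changes them by $O(n^3)$. Up to errors of this order,

$$
\phi=w_0,\qquad u=\sqrt{v'}\,w_1,\qquad u^2q=v'w_2 .
$$

Combining these relations gives

$$
u^2=\sigma^2w_2+(\sigma^2r+n^2\operatorname{Var}K)\,w_1^2+O(n^3). \tag{D1}
$$

If $\chi$ were constant, $u$ and $\phi$ would be constant too, and so $\Delta(n)=\Delta(0)+O(n^3)$. Equation (D1) would then give $n^2\operatorname{Var}K=O(n^3)$, a contradiction.

Both $m$ and $\chi$ are continuously differentiable, because $F$ is so for every $g$. Choose $n>0$ with $\chi'(n)\ne0$, then $\gamma$ with $F'(n)>0$, and set $\mu=F(n)$. By Theorem 2, $D(0)<0<D(\infty)$. Hence $D$ has a positive zero and the equilibrium is unstable. ∎

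### 2. Proof of Theorem 4: low biomass

Let $K_-$ and $K_+$ be the endpoints of the support of $K$. In this subsection, constants $C$ and error terms are uniform in $s$, $\mu$, $\gamma$ and $c$.

*Behaviour as $n\to\infty$.* Fix $\eta>0$. Averaging $\nu\le0$ over the event $K>K_+-\eta$, and using $q\ge1$, gives $m+n(K_+-\eta)\le C_\eta\sqrt q$. Equations (4) and (B2) then give $\delta q\le n\eta+C'_\eta\sqrt q$. Since $\eta$ is arbitrary, $q=o(n)$. By Eq. (B2),

$$
nK_--o(n)\le-m\le nK_++o(n).
$$

Markov's inequality and the independence of $K$ and $\xi$ give

$$
\phi\le\Pr(h>\sqrt n)+\Pr(0<h\le\sqrt n)\le\frac{u}{\sqrt n}+\sup_t\Pr\big(t<K\le t+n^{-1/2}\big).
$$

The right-hand side tends to zero because $K$ has no atoms. Thus $\phi\to0$, $\chi\to0$ and $F\to-\infty$.

*Bounds on the response.* On $S$ we have $nK+m=(1-\mathcal W)y-A$. Since $\langle Z\rangle=0$, Eq. (C2) gives

$$
\delta\|Z\|^2\le\operatorname{Re}\langle\bar Z(K+m/n)\rangle\le C\|Z\|\sqrt q/n .
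$$

Equation (C5) now yields $\operatorname{Re}\kappa\ge K_--Cq/n$.

Next apply Eq. (C8) with $z=Z$ and $a=0$. We have $\|\mathbf 1_SIy\|\le(3\phi)^{1/4}\sqrt q$, $|G_0|\le\phi/u_0$ and $|p|\le\sqrt q\,\|Z\|$. It follows that $|\psi|\le C\phi^{1/4}/n$. Therefore

$$
\operatorname{Re}\big(\kappa+\langle BZ\rangle\big)\ge K_--Cq/n-C\phi^{1/4}g/n . \tag{D2}
$$

*Existence and stability.* Choose $n_\varepsilon$ so large that, for all $n\ge n_\varepsilon$:

- $\phi<\varepsilon$, $\chi<\varepsilon/2$ and $-m\le2nK_+$;
- the right-hand side of Eq. (D2) is positive whenever $g/n\le4K_+/\varepsilon$.

For large $g$ we have $F(n_\varepsilon)>-\varepsilon g$. Every $\mu\le-\varepsilon g$ therefore has a root $n>n_\varepsilon$. At this root $-m=-\mu-g\chi\ge\varepsilon g/2$, so $g/n\le4K_+/\varepsilon$. Equations (C4) and (D2) show that $D$ has no zero with $\operatorname{Re}s\ge0$. The root is therefore simple, and the equilibrium is stable.

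Finally, if $\varepsilon<\chi(0)$, Eq. (9) gives $\mu_c<-\varepsilon g$ for large $g$.

### 3. Proof of Theorem 4: high biomass

Fix $\gamma$. At $n=0$, the variables $y$ and $G$ are independent of $K$. For $\theta=K-\langle K\rangle$ and $a=0$, all source terms in Eq. (C7) vanish, so $p=\psi=\langle z\rangle=0$. Hence $\kappa+\langle BZ\rangle=\langle K\rangle$ for every $s$.

The quantity $\kappa+\langle BZ\rangle$ is jointly continuous in $(n,s)$ for finite $s$. It is also continuous at $s=\infty$. Indeed, Eq. (C2) gives $\|Z\|\le\|K\|/\delta$, so $\kappa$ is bounded by Eq. (C5). Thus $Z=RK-\kappa R1\to0$ and $\kappa\to\langle Ky\rangle$, uniformly for bounded $n$.

For small $n$, the real part of $\kappa+\langle BZ\rangle$ is therefore positive throughout the half-plane. Consequently $F'<0$, and $D$ has no zero there. Every $\mu$ slightly below $F(0)=\mu_c$ gives a stable equilibrium with $\phi$ close to $\phi(0)$. ∎

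## Appendix E: Heterogeneous growth rates

### 1. Proof of Theorem 5: instability

For $K=1$, the variable $y$ is a function of $\xi$ alone and does not depend on $n$. Put $\tilde B=B-g\chi$, so that $\langle\tilde By\rangle=0$ and $b=m(0)-n+\tilde B$. Equation (C3) reads $D=D_*-gL$, where $D_*$ is its value for $\tilde B=0$ and

$$
gL=\langle\tilde BR1\rangle(1-\langle RA\rangle)+\langle\tilde BRA\rangle\langle R1\rangle .
$$

By Eq. (C8), neither $D_*$ nor $L$ depends on $\gamma$.

Write $d=\rho y$ and let $s\to+\infty$. When $df$ and $df'$ belong to $\mathcal H$, Eq. (C1) gives

$$
Rf=\frac{df}{s}-\frac{R(1-\mathcal W)(df)}{s},\qquad s\langle f'Rf''\rangle\to\langle df'f''\rangle\quad\text{for all }f''\in\mathcal H .
$$

Since $\langle\tilde Bd\rangle=0$, it follows that

$$
s^2gL\to-\Big\langle\tilde Bd\,\big[(1-\mathcal W)d-\langle\rho\rangle A\big]\Big\rangle .
$$

Split $d=\langle\rho\rangle y+\tilde\rho y$ inside the square bracket, where $\tilde\rho=\rho-\langle\rho\rangle$. There are three contributions.

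- The term $\langle\rho\rangle[(1-\mathcal W)y-A]$ is constant on $S$, so it contributes zero.
- The term $\mathcal W(\tilde\rho y)$ contributes zero. Indeed, $I^*(\tilde\rho y)=0$ because $\rho$ is independent of all the Gaussians. The centred Gaussian $I(\tilde\rho y)$ is independent of $(\rho,B,\xi)$ because $\langle\tilde\rho y^2\rangle=0$.
- The term $\tilde\rho y$ contributes $-\operatorname{Var}(\rho)\langle\tilde By^2\rangle$. Integration by parts gives $\langle\tilde By^2\rangle=g(2-\phi q)/u$.

Therefore

$$
s^2L(s)\to-\operatorname{Var}(\rho)\,\frac{2-\phi q}{u}. \tag{E1}
$$

The Gaussian mean excess $w_1/w_0$ is strictly increasing in $\Delta$. Since $w_2'=2w_1$ and $w_1'=w_0$, integration gives $w_2<2w_1^2/w_0$. Hence $\phi q=w_0w_2/w_1^2<2$, and $L(s_0)<0$ for some $s_0>0$.

For sufficiently negative $g$ we then have $D(s_0)<0$, while $D(0)>0$ and $D(\infty)=1$. The equilibrium is unstable. It is unique because $F_N(n)=F_N(0)-n$.

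Any fixed point approached by a positive trajectory is uninvadable, and so must be this equilibrium. Its basin of attraction has measure zero by the centre-stable manifold theorem.

### 2. Proof of Theorem 5: periodic orbits

Keep $W$, $A$ and $\rho$ fixed. Interpolate $(\mu,B)$ linearly from $(0,-A)$ to its given value. This path stays in the family (2) and leaves $y_N$ unchanged.

At the start, $\alpha-W$ is antisymmetric, so the equilibrium is stable by Eq. (4). There Eq. (B2) gives $n=\langle y(1-W)y\rangle\ge\delta$. Along the path $n$ is affine, hence positive, and $D_N(0)=n\langle R1\rangle\neq0$. Eigenvalues can therefore cross the imaginary axis only at non-zero frequency.

Let $\lambda_i$ be the eigenvalues of $\operatorname{diag}(\rho y)(\alpha-1)$ on $S$. The product $\prod_{i\le j}(\lambda_i+\lambda_j)$ is a polynomial in the path parameter and is non-zero at the start. Imaginary eigenvalues thus occur at only finitely many parameter values. At one of these, the number of unstable eigenvalues changes.

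We now apply the Hopf theorem for multiple eigenvalues [17]. It states that, in a smooth one-parameter family with invertible Jacobian, periodic orbits bifurcate at any isolated parameter value where a non-zero net number of eigenvalues crosses the imaginary axis. ∎

### 3. Proof of Theorem 6

As $\sigma\to0$, the perturbation bound of Appendix B gives $\|y-1\|\le\|A+\mathcal W1\|/\delta\to0$. Hence $v\to0$, the quantities $m(0)$, $u$, $u_s$ and $\chi$ tend to one, and $n\to1-g-\mu$.

For $h>0$ we have $\partial_hG=G(1-u_sG)/h$. All derivatives of $G$ are therefore bounded on $h\ge1/4$, uniformly in $s$. After a smooth cutoff, the region $h<1/2$ contributes an exponentially small amount to $G_k$ and $H_k$.

Put $T=\rho/(s+\rho)$. Uniformly for $\operatorname{Re}s\ge0$, we obtain $G_0\to\langle T\rangle$ and $G_1\to\langle T(1-T)\rangle$, while $G_2$, $H_0$, $H_1$ and $Q$ stay bounded. Equation (11) thus converges uniformly to

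$$
D^{(0)}(s)=1-(\mu+g)\langle T\rangle+g\big(\langle T^2\rangle-\langle T\rangle^2\big). \tag{E2}
$$

Let $t=\operatorname{Re}\langle T\rangle\in[0,1]$. Since $|T|^2\le\operatorname{Re}T$,

$$
\big|\langle T^2\rangle-\langle T\rangle^2\big|\le\langle|T|^2\rangle-|\langle T\rangle|^2\le t-t^2 .
$$

For $g<0$ this implies

$$
\operatorname{Re}D^{(0)}(s)\ge1-\mu t+|g|t^2. \tag{E3}
$$

If $\mu<2\sqrt{|g|}$, the right-hand side is positive for all $t$. If $|g|\le1$ and $\mu\ge2\sqrt{|g|}$, it decreases on $[0,1]$ to the value $1-g-\mu>0$. In both cases $D$ has no zero in the closed right half-plane for small $\sigma$. This proves part 1.

If $|g|>1$ and $\mu>2\sqrt{|g|}$, let $\rho=\Lambda$ with probability $|g|^{-1/2}$ and $\rho=1/\Lambda$ otherwise. As $\Lambda\to\infty$,

$$
D^{(0)}(1)\to2-\mu/\sqrt{|g|}<0 .
$$

For a fixed large $\Lambda$ and all small $\sigma$, the function $D$ therefore has a positive zero. This proves part 2. ∎
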